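# Minimality of nonlocal Lawson cones for every fractional order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the nonlocal Lawson cone in $\mathbb R^m\times\mathbb R^n$ minimizes the fractional perimeter for every $s\in(0,1)$ whenever $m,n\ge4$ and $m+n\ge9$. The same holds for all but finitely many pairs $m,n\ge2$. For $s$ close to $1$ we classify the minimizing pairs $m,n\ge 2$ completely. We also show that the circular double cone in $\mathbb R^N$, whose link is disconnected, is minimizing when $N(1-s)$ is large and is not minimizing when $N(1-s)$ is small.

## 1. Introduction

For $0<s<1$ let $L(E,F)=\int_E\int_F|x-x'|^{-N-s}\,dx'\,dx$. The fractional perimeter of [CRS] is
$$\operatorname{Per}_s(E,\Omega)=L(E\cap\Omega,E^c)+L(E\setminus\Omega,E^c\cap\Omega).$$
A set $E\subset\mathbb R^N$ is *minimizing* if $\operatorname{Per}_s(E,B)\le \operatorname{Per}_s(F,B)$ for every ball $B$ and every $F$ with $F\triangle E\subset B$.

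Write $N=m+n$, $x=(X,Y)\in\mathbb R^m\times\mathbb R^n$, $r=|X|$ and $t=|Y|$. Dávila, del Pino and Wei [DdPW, Theorem 3] proved that for all $m,n\ge1$ and $s\in(0,1)$ there is a unique $\alpha=\alpha_{m,n}(s)>0$ such that
$$\mathcal C=\mathcal C_{m,n}(s)=\{t<\alpha r\}$$
has zero fractional mean curvature away from the vertex. This is the *nonlocal Lawson cone*. Up to a null set, its complement is congruent to $\mathcal C_{n,m}(s)$. If $m=n$, then $\alpha=1$ and $\partial\mathcal C$ is a Simons cone.

### Previous results

The classical cone, with $\alpha^2=\frac{n-1}{m-1}$ and $m,n\ge2$, minimizes perimeter if and only if
$$m+n\ge9,\qquad\text{or}\qquad m+n=8\ \text{ and }\ m,n\ge3. \tag{1.1}$$
This is due to Simons, Bombieri–De Giorgi–Giusti, Lawson and Simões [S, BDG, La, Si]. For the fractional perimeter the following is known.

* Novaga and Paolini [NP] proved that $\mathcal C_{4,4}$ is minimizing for $s$ close to $1$.
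* Del Pino and Wei [dPW] extended this to every $s\in(0,1)$, with a quadratic bound for the perimeter excess.
* Palatucci [Pal] proved that $\mathcal C_{4,3}(s)$ is minimizing for small $s$.
* Gui, Qian, Wei and Zhao [GQWZ] classified the *stable* Lawson cones. In particular, all of them are strictly stable when $N\ge8$. They also announce further minimality results for $N=7$.

To my knowledge, no nonlocal Lawson cone with $N\ge9$, including the Simons cones, was known to be minimizing for any $s$.

### New results

**Theorem 1.** *Suppose that*
$$m\ge5,\ n\ge4;\qquad\text{or}\qquad m\ge46,\ n=3;\qquad\text{or}\qquad m\ge62,\ n=2.$$
*Then $\mathcal C=\mathcal C_{m,n}(s)$ is minimizing for every $s\in(0,1)$. Moreover, there is $c=c(m,n,s)>0$ such that*
$$\operatorname{Per}_s(F,B_\rho)-\operatorname{Per}_s(\mathcal C,B_\rho)\ge c\,\rho^{-N-s}|F\triangle\mathcal C|^2\qquad\text{whenever }F\triangle\mathcal C\subset B_\rho. \tag{1.2}$$

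Together with [dPW] for the pair $(4,4)$, this covers all $m,n\ge4$. It gives minimizers with an isolated singularity in every dimension $N\ge9$ and for every $s$.

In the regime of [NP] we obtain the exact range of pairs, uniformly in the dimension.

**Theorem 2.** *There is an absolute constant $s_0<1$ with the following property. For $s\in(s_0,1)$ and all $m,n\ge2$, the cone $\mathcal C_{m,n}(s)$ is minimizing if and only if (1.1) holds.*

The link of the circular double cone $\partial\mathcal C_{m,1}(s)$ consists of two disjoint spheres. Such cones have no classical counterpart.

**Theorem 3.** *There are absolute constants $0<c_0<C_0$ such that, for all $m\ge2$ and $s\in(0,1)$, the cone $\mathcal C_{m,1}(s)$ is minimizing if $m(1-s)\ge C_0$ and is not minimizing if $m(1-s)\le c_0$.*

The numbers $46$ and $62$ are not optimized. Among the pairs $m\geq n\geq2$ satisfying (1.1), the cases left open are $(m,3)$ with $5\le m\le45$ and $(m,2)$ with $7\le m\le61$, for $s\le s_0$.

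### Method

We use the calibrations of Cabré [Ca] and Pagliari [Pag]. As in [NP], we write the kernel as a mixture of Gaussians. Our barriers are variants of the classical ones in [DP, DM, Li].

The aperture $\alpha$ is not explicit, so we do not estimate the curvature of the barriers directly. Instead we prove that it is *monotone* in $t$ at every Gaussian scale. An integration by parts along the level curve, in the spirit of Stein's method, reduces this monotonicity to an elementary pointwise inequality.

Throughout, $A=\alpha^2$ and $Z$ is a standard Gaussian vector in $\mathbb R^N$.

## 2. Barriers

For real $k\ge2$ and $j\ge0$ let
$$\Phi=r^j(\alpha^kr^k-t^k),$$
so that $\mathcal C=\{\Phi>0\}$. For $x\in\overline{\mathcal C}\setminus\{0\}$ put
$$S(x,\rho)=\int_{\mathbb S^{N-1}}\operatorname{sgn}\big(\Phi(x+\rho\omega)-\Phi(x)\big)\,d\omega,\qquad H(x)=\int_0^\infty S(x,\rho)\,\rho^{-1-s}\,d\rho .$$
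Near the compact set $\overline{\mathcal C}\cap\mathbb S^{N-1}$, the function $\Phi$ is $C^2$ with nonzero gradient. Comparison with the tangent half-space and scaling therefore give
$$|S(x,\rho)|\le C\min\{1,\rho/|x|\}. \tag{2.1}$$
Thus $H=H(r,t)$ is well defined and homogeneous of degree $-s$. The definition of $\alpha$ says that $H(r,\alpha r)=0$.

We call $\Phi$ a *barrier for $(m,n,s)$* if, for some $c>0$,
$$H(1,t)\ge c(\alpha-t)\qquad(0<t<\alpha).$$

**Lemma 2.1.** *If there are barriers for both $(m,n,s)$ and $(n,m,s)$, then (1.2) holds. In particular, $\mathcal C$ is minimizing.*

*Proof.* Let $D\subset\mathcal C\cap B_\rho$. A subscript $\delta$ will mean that the kernel is restricted to $|x-x'|>\delta$. The function $\operatorname{sgn}(\Phi(x')-\Phi(x))$ is antisymmetric on $D\times D$ and equals $-1$ on $D\times\mathcal C^c$. Hence
$$\int_DH_\delta\le L_\delta(D,\mathcal C\setminus D)-L_\delta(D,\mathcal C^c).$$
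Since $\mathcal C$ has locally finite perimeter, $L(D,\mathcal C^c)\le\operatorname{Per}_s(\mathcal C,B_\rho)<\infty$. By (2.1), $|H_\delta|\le C|x|^{-s}$. Letting $\delta\downarrow0$ gives
$$\int_DH\le\operatorname{Per}_s(\mathcal C\setminus D,B_\rho)-\operatorname{Per}_s(\mathcal C,B_\rho).$$

Apply this to $D=\mathcal C\setminus F$, and apply its analogue for $\mathcal C^c$ to $F\setminus\mathcal C$. By submodularity,
$$\operatorname{Per}_s(F\cap\mathcal C,B_\rho)+\operatorname{Per}_s(F\cup\mathcal C,B_\rho)\le\operatorname{Per}_s(F,B_\rho)+\operatorname{Per}_s(\mathcal C,B_\rho).$$
So the left side of (1.2) is at least $c\rho^{-1-s}\int_{F\triangle\mathcal C}\operatorname{dist}(x,\partial\mathcal C)\,dx$. The points of $B_\rho$ within distance $a$ of $\partial\mathcal C$ have measure at most $Ca\rho^{N-1}$. Hence the last integral is at least $c\rho^{1-N}|F\triangle\mathcal C|^2$. ∎

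Define
$$h(r,t)=\mathbb P\big(\Phi(x+Z)>\Phi(x)\big).$$
This function is continuous, because the level sets of $\Phi$ are null. By homogeneity, $2h(\lambda r,\lambda t)-1=|\mathbb S^{N-1}|^{-1}\mathbb E\,S(x,|Z|/\lambda)$. So (2.1) and Fubini's theorem give
$$H(r,t)=c_{N,s}\int_0^\infty\big(2h(\lambda r,\lambda t)-1\big)\lambda^{s-1}\,d\lambda,\qquad c_{N,s}>0. \tag{2.2}$$
The integral converges absolutely, and $h(\lambda r,\lambda t)\to\frac12$ as $\lambda\to\infty$.

## 3. Radial Gaussian densities and the aperture

For an integer $\ell\ge1$, let $\phi_\ell(z)$ be the average of $e^{z\omega_1}$ over $\mathbb S^{\ell-1}$. For $z>0$ put
$$\mu_\ell=\phi_\ell'/\phi_\ell\in(0,1),\qquad \beta_\ell=z(1-\mu_\ell).$$
Note that $\mu_\ell(z)\sim z/\ell$ as $z\to0$. The equation $\phi_\ell''+\frac{\ell-1}z\phi_\ell'=\phi_\ell$ reads
$$z\mu_\ell'=\beta_\ell(1+\mu_\ell)-(\ell-1)\mu_\ell. \tag{3.1}$$

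**Lemma 3.1.** *For all $\ell\ge1$ and $z>0$,*
$$(\ell-1)\mu_\ell<\beta_\ell(1+\mu_\ell)<\ell\mu_\ell. \tag{3.2}$$
*If $\ell\ge3$, then also*
$$\beta_\ell\le\frac{\ell-1}2-\frac{\ell-3}2\cdot\frac{1-\mu_\ell}{1+\mu_\ell}. \tag{3.3}$$

*Proof.* The derivative $\mu_\ell'$ is a variance, so it is positive. Write $\phi_\ell=\sum a_iz^{2i}$, with $a_i>0$. The differential equation gives $\phi_\ell'/z=\sum a_iz^{2i}/(\ell+2i)$. Thus $\mu_\ell/z$ is the mean of a decreasing sequence with weights $a_iz^{2i}$, and so has negative derivative. Hence $0<z\mu_\ell'<\mu_\ell$, which is (3.2).

Next, $\beta_\ell$ is the mean of $w=z(1-\omega_1)$ under the density proportional to
$$e^{-w}w^{(\ell-3)/2}\Big(1-\frac w{2z}\Big)^{(\ell-3)/2}\mathbf 1_{\{0<w<2z\}}.$$
For $\ell\ge3$ and $z_1<z_2$, the ratio of the density for $z_1$ to that for $z_2$ is nonincreasing in $w$. So $\beta_\ell$ is nondecreasing, that is, $z\mu_\ell'\le1-\mu_\ell$. By (3.1), this is (3.3). ∎

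In particular,
$$m-1-\beta_m\ge e_m:=\begin{cases}(m-1)/2,&m\ge3,\\ -1/2,&m=1,2.\end{cases} \tag{3.4}$$

The norm of a standard Gaussian vector in $\mathbb R^\ell$ centered at a point of norm $r$ has density
$$p_\ell(r,R)=c_\ell R^{\ell-1}e^{-(r^2+R^2)/2}\phi_\ell(rR).$$
With $\mu_\ell$ and $\beta_\ell$ evaluated at $rR$, differentiation gives
$$\frac{R\,\partial_Rp_\ell}{p_\ell}=\ell-1-\beta_\ell-R(R-r),\qquad \partial_rp_\ell=-\partial_R(p_\ell\mu_\ell). \tag{3.5}$$

The next bounds are due to [GQWZ, Proposition 2.4]. We include a short proof based on their comparison of $\mu_m$ with $\mu_n$.

**Lemma 3.2.** *If $m>n\ge1$, then $\frac{n-1}{m-1}<A\le\frac nm$.*

*Proof.* Let $f(z)=\mu_m(z)-\mu_n(Az)$. By (3.5) and an integration by parts,
$$\frac d{dr}h(r,\alpha r)=\alpha\int_0^\infty p_m(r,R)\,p_n(\alpha r,\alpha R)\,f(rR)\,dR.$$
If $f$ had no positive zero, $h(r,\alpha r)$ would be strictly monotone with limit $\frac12$. By (2.2), this contradicts $H(1,\alpha)=0$. So $f$ has a positive zero.

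At any such zero, (3.1) and (3.2) give
$$zf'=\mu_m\big[(1-A)\chi-(m-n)\big],\qquad \chi=\frac{z(1-\mu_m^2)}{\mu_m}\in(m-1,m).$$
Also $f(0)=0$ and $f'(0)=\frac1m-\frac An$. If $A\le\frac{n-1}{m-1}$, then $f'>0$ at every zero in $[0,\infty)$. If $A>\frac nm$, then $f'<0$ at every such zero. In both cases $0$ would be the only zero, a contradiction. ∎

Since $\alpha_{n,m}=1/\alpha_{m,n}$, we also have $A\ge n/m$ when $m<n$.

## 4. A pointwise criterion

Fix $0<t\le\alpha r$. For $T>0$, let $R=R(T)\ge T/\alpha$ be the unique solution of $\Phi(R,T)=\Phi(r,t)$. In particular $R(t)=r$. A prime denotes $d/dT$ and a dot denotes $T\,d/dT$. Set
$$y=\frac Tt,\qquad z=tT,\qquad \mu=\mu_n(z),\qquad\beta=\beta_n(z),$$
$$\theta=\frac{\dot R}R,\qquad K=(R')^2,\qquad g=\Big(\frac Rr\Big)^jy^{k-1},\qquad \Gamma=\frac{\dot g}g=k-1+j\theta .$$
With $\kappa=(T/(\alpha R))^k\in(0,1]$, implicit differentiation gives
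$$\theta=\frac{k\kappa}{k+j-j\kappa}\in(0,1],\qquad K=\frac{\theta^2}{A\kappa^{2/k}}. \tag{4.1}$$
Since $\dot\kappa=k(1-\theta)\kappa$ and $R'=\theta R/T$, we get
$$\dot\theta=\theta(1-\theta)(k+j\theta),\qquad \frac{TR''}{R'}=(1-\theta)\Gamma. \tag{4.2}$$
So $R$ is convex and $\theta$ is nondecreasing. Identity (3.1) becomes
$$\dot\mu+(n-1-\beta)\mu=\beta. \tag{4.3}$$
Finally, put
$$\Theta=\theta(e_m-\Gamma)-2\Gamma(1-\theta)\frac K{1+K}.$$

**Proposition 4.1.** *Let $P(r,t,T)>0$ be a $C^1$ function on $\{0<t\le\alpha r,\ T>0\}$, with polynomial growth as $T\to\infty$. Suppose that everywhere on this set*
$$\mathcal Q:=\dot P+(\Theta+n-1-\beta)P+z(1+K)\big[g\mu-1-(y-1)P\big]>0. \tag{4.4}$$
*Then $\partial_th<0$ for $0<t<\alpha r$, and $\Phi$ is a barrier.*

*Proof.* Let $t<\alpha r$. We have
$$h(r,t)=\int_0^\infty p_n(t,T)\int_{R(T)}^\infty p_m(r,\rho)\,d\rho\,dT .$$
Here $\partial_tR=-R'/g$, and this is bounded in $T$, locally uniformly in $(r,t)$. Differentiate, use the second identity in (3.5), and integrate by parts in $T$. There are no boundary terms, because $\mu_n(0)=0$. The result is
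$$-\partial_th=\int_0^\infty M\,(g\mu-1)\,dT,\qquad M=p_m(r,R)\,p_n(t,T)\,\frac{R'}g . \tag{4.5}$$

By (3.5) and (4.2),
$$\frac{\dot M}M=\theta\big(m-1-\beta_m(rR)-\Gamma\big)+n-1-\beta-T\big[(T-t)+R'(R-r)\big].$$
Convexity gives $R-r\le R'(T-t)$, and $T(T-t)=z(y-1)$. With (3.4), this yields
$$\frac{\dot M}M\ge\theta(e_m-\Gamma)+n-1-\beta-z(y-1)(1+K).$$
Since $\dot K=2\Gamma(1-\theta)K$, the positive function $J=\dfrac{MP}{t(1+K)}$ satisfies
$$M(g\mu-1)+J'\ge\frac{M\mathcal Q}{z(1+K)}.$$
Integrate over $(\delta,\infty)$, use $J(\infty)=0\le J(\delta)$, and let $\delta\downarrow0$. Then (4.5) gives
$$-\partial_th\ge\int_0^\infty\frac{M\mathcal Q}{z(1+K)}\,dT>0 .$$

The integrand is continuous and positive on the compact set where $r,T\in[1,2]$ and $\alpha r/2\le t\le\alpha r$. Hence, for $0<t<\alpha$, the difference $h(\lambda,\lambda t)-h(\lambda,\lambda\alpha)$ is at least $c(\alpha-t)$ when $\lambda\in[1,2]$, and it is nonnegative for every $\lambda$. Now use (2.2) and $H(1,\alpha)=0$. ∎

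## 5. Both factors of dimension at least four

**Proposition 5.1.** *If $m,n\ge4$ and $m+n\ge9$, then $\Phi=(\alpha r)^{7/2}-t^{7/2}$ is a barrier for every $s\in(0,1)$.*

*Proof.* Here $j=0$ and $k=\frac72$, so that
$$\Gamma=\tfrac52,\qquad g=y^{5/2},\qquad K=\theta^{10/7}/A.$$
Take $P=1+\mu b$, where
$$b=\frac{y^{5/2}-y}{y-1}=y+a,\qquad a=y^2\sigma,\qquad\sigma=\frac1{1+\sqrt y}.$$
Then $g\mu-1-(y-1)P=-y(1-\mu)$. Put
$$d=\frac{n-1}2,\qquad\varepsilon=\frac\beta d,\qquad w=\frac K{1+K},$$
$$u=d+\Theta=d+\theta\big(e_m-\tfrac52\big)-5(1-\theta)w,\qquad v=d(1+K).$$
By (4.3),
$$\mathcal Q=\mu\dot b+u(1+\mu b)-\varepsilon vy+d\big[1-\varepsilon+(\varepsilon-\mu)b\big].$$

Since $n\ge4$, Lemma 3.1 gives
$$\mu\le\varepsilon,\qquad\varepsilon\le\frac{8\mu}{3(1+\mu)},\qquad\varepsilon\le1-\frac{1-\mu}6. \tag{5.1}$$
So $(\mu,\varepsilon)$ lies in the triangle with vertices $(0,0)$, $(1,1)$ and $(\frac13,\frac89)$. The last bracket in $\mathcal Q$ is nonnegative, and therefore
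$$\mathcal Q\ge\mathcal Q_0(u,v):=\mu\dot b+u(1+\mu b)-\varepsilon vy+\tfrac32\big[1-\varepsilon+(\varepsilon-\mu)b\big].$$

**Step 1.** *We have $\mathcal Q_0(u,v)>0$ under either of the conditions*
$$\text{(a)}\quad 0\le u\le\tfrac12,\ \ v\le4u+1;\qquad\qquad\text{(b)}\quad u\ge\tfrac12,\ \ 5v\le6u+12 .$$

The function $\mathcal Q_0$ is affine in $(u,v)$ and decreasing in $v$. It therefore suffices to prove
$$\mathcal Q_0(0,1)>0,\qquad\mathcal Q_0(\tfrac12,3)>0,\qquad1+\mu b\ge\tfrac65\varepsilon y. \tag{5.2}$$
For fixed $y$, the first two expressions are affine in $(\mu,\varepsilon)$. Their values at the vertices of the triangle are as follows.

| $(\mu,\varepsilon)$ | $\mathcal Q_0(0,1)$ | $\mathcal Q_0(\frac12,3)$ |
|---|---|---|
| $(0,0)$ | $\frac32$ | $2$ |
| $(1,1)$ | $\dot a$ | $\frac12(1-3y+a+2\dot a)$ |
| $(\frac13,\frac89)$ | $\frac16+\frac5{18}y+\frac56a+\frac13\dot a$ | $\frac23-\frac43y+a+\frac13\dot a$ |

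We have $\dot a=\frac12(3+\sigma)a>0$ and $\sigma\ge\frac2{3+y}$. The two entries that are not obviously positive satisfy
$$(3+y)^2(1-3y+a+2\dot a)\ge9-21y+11y^2+5y^3=(9-22y+15y^2)+y(2y-1)^2+y^3>0$$
and
$$\frac23-\frac43y+a+\frac13\dot a\ge\frac{6-10y+5y^2}{3(3+y)}>0 .$$

For the third inequality in (5.2), note that $\frac y{1+\sqrt y}\ge\frac{8\sqrt y-4}9$, which is equivalent to $(\sqrt y-2)^2\ge0$. Hence
$$\frac{(1+\mu)(1+\mu b)}\mu\ge(1+\sqrt b)^2\ge b+2\sqrt y\ge y\Big(\frac59+\frac{8\sqrt y}9+\frac2{\sqrt y}\Big)\ge\frac{29}9y .$$
By (5.1), $1+\mu b\ge\frac{29}{24}\varepsilon y\ge\frac65\varepsilon y$.

**Step 2.** *If $m<n$, then (b) holds.*

Here $n\ge5$, $d\ge2$, $e_m\ge\frac32$ and $K\le\frac mn\theta$. Thus
$$u-\frac12\ge\frac32-\theta-\frac{5\theta(1-\theta)}{1+\theta}=\frac{8\theta^2-9\theta+3}{2(1+\theta)}>0 .$$
Also $5dK\le5\theta\big(e_m+\frac{n-m}{2n}\big)\le\theta\big(5e_m+d-\frac32\big)$. It follows that
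$$6u+12-5v\ge(1-\theta)(d+12-30w).$$
Finally, $30w\le\frac{30(n-1)}{2n-1}\le d+12$. The last inequality is immediate for $n\ge7$ and is checked directly for $n=5,6$.

**Step 3.** *If $m\ge n$, then (a) or (b) holds.*

Here $m\ge5$, and $1/A\le e_m/d$ by Lemma 3.2 (with equality if $m=n$). So $\eta:=\theta e_m$ satisfies
$$\eta\ge2\theta,\qquad\eta\ge dK\theta^{-3/7}\ge dK\big(1+\tfrac37(1-\theta)\big). \tag{5.3}$$
Using $d\ge\frac32$, we obtain
$$u-v+\frac52=\eta-dK+\frac52(1-\theta)(1-2w)\ge(1-\theta)\frac{9K^2-26K+35}{14(1+K)}\ge0 .$$
If $u\ge\frac12$, this implies (b).

Suppose that $u<\frac12$. Then $v<3$, so $K<1$ and $w<\frac12$. Since $u\ge\frac32-\frac\theta2-5(1-\theta)w$, we also have $w>\frac1{10}$. By (5.3), $\eta\ge\frac{3K}{14}(10-\frac32\eta)$, that is,
$$\eta\ge\frac{60K}{28+9K}.$$
Using $\theta\le\eta/2$, we find
$$\begin{aligned}4u+1-v&=d(3-K)+1-20w+4\eta-10\theta(1-2w)\\&\ge\frac{11-3K}2-20w+(10w-1)\frac{60K}{28+9K}\\&=\frac{308-917K+708K^2-27K^3}{2(1+K)(28+9K)} .\end{aligned}$$
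The numerator equals
$$3(1-K)(3K-2)^2+(296-869K+645K^2).$$
It is positive, because $869^2=755161<763680=4\cdot296\cdot645$. Thus $v<4u+1$. Since $v>1$, this also gives $u>0$, and (a) holds.

In all cases $\mathcal Q>0$, and Proposition 4.1 applies. ∎

**Remark 5.2.** If $m=n\ge5$, then $h(r,r)=\frac12$ by symmetry, so $h>\frac12$ in $\mathcal C$. The proof of Lemma 2.1 then gives minimality for each Gaussian kernel separately. Hence these Simons cones minimize the nonlocal perimeter of every kernel $\int_0^\infty e^{-\lambda|x|^2}d\nu(\lambda)$ with $\nu$ a positive measure on $(0,\infty)$.

## 6. One factor of small dimension

**Proposition 6.1.** *There is a barrier for $(m,n,s)$ in each of the following cases:*

1. $m-3\ge\big(2+\max\{n,2\}\big)\big(\sqrt{1+4/A}-1\big)$;
2. $m\le3$ *and* $n\ge27$.

*Proof.* Take $k=2$ and $j>0$, and write $\xi=j\theta$. By (4.1) and (4.2),
$$\Gamma=1+\xi,\qquad K=\frac{\xi(2+\xi)}{j(j+2)A},\qquad\dot\xi=\xi(1-\theta)(2+\xi).$$
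Let $b=b_0(2+\xi)$, where $b_0\ge\frac12$ is the value of $\Gamma/(2+\xi)$ at $T=t$. Then $\dot b=\xi(1-\theta)b$.

The function $f=g-1-(y-1)b$ vanishes at $y=1$ and satisfies
$$\dot f-\Gamma f=(\Gamma-b)+(y-1)b\,\xi\theta .$$
The quotient $\Gamma/(2+\xi)$ is nondecreasing in $T$, so the right side has the sign of $y-1$. Thus $f/g$ attains its minimum at $y=1$, and $f\ge0$.

Take $P=\mu b$. Then $g\mu-1-(y-1)P=\mu f-(1-\mu)\ge-(1-\mu)$. By (4.3) and $b_0\ge\frac12$,
$$\frac{\mathcal Q}{\mu b}\ge\xi(1-\theta)+\Theta+\frac\beta\mu\Big(1-\frac{2(1+K)}{2+\xi}\Big). \tag{6.1}$$
By (3.2), $\frac{n-1}2<\frac\beta\mu<n$.

*Case 1.* Choose $j=\sqrt{1+4/A}-1$, so that $K=\xi(2+\xi)/4$. Then
$$1-\frac{2(1+K)}{2+\xi}=-\frac{\xi^2}{2(2+\xi)},\qquad\frac{2\Gamma K}{1+K}=\xi\Big(2+\frac{2(\xi-2)}{\xi^2+2\xi+4}\Big)\le\xi\Big(2+\frac2{2+\xi}\Big).$$
Since $\theta>0$, (6.1) gives
$$\frac{\mathcal Q}{\mu b}>\theta(e_m-1)-\xi-\frac{2\xi+n\xi^2/2}{2+\xi}\ge\frac\theta2\Big[m-3-\big(2+\max\{n,2\}\big)j\Big]\ge0 .$$

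*Case 2.* Choose $j=2$. Here $A\ge n/m\ge9$ and $K=\frac{\theta(1+\theta)}{2A}\le\frac\theta9$. The last bracket in (6.1) equals $\frac\theta{1+\theta}-\frac\theta{2A}\ge\frac49\theta$, and $\beta/\mu\ge13$. Since $e_m\geq-\frac12$, $\Gamma\le3$ and $2\Gamma(1-\theta)\le\frac94$, we have $\Theta\ge-\frac{15}4\theta$. Thus
$$\frac{\mathcal Q}{\mu b}\ge\Big(\frac{52}9-\frac{15}4\Big)\theta>0.$$

In both cases Proposition 4.1 applies. ∎

**Proof of Theorem 1.** If $m\ge5$ and $n\ge4$, Proposition 5.1 applies to both $(m,n)$ and $(n,m)$.

For $n=2,3$ we use $A\ge\frac{n-1}{m-1}$ to check case 1 of Proposition 6.1.

* For $n=3$ it suffices that $m+2\ge5\sqrt{2m-1}$, that is, $m^2-46m+29\ge0$. This holds for $m\ge46$.
* For $n=2$ it suffices that $m+1\ge4\sqrt{4m-3}$, that is, $m^2-62m+49\ge0$. This holds for $m\ge62$.

The reversed pairs are covered by case 2. Lemma 2.1 concludes the proof. ∎

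## 7. Proof of Theorem 2

Theorem 1 leaves only finitely many pairs $m,n\ge2$, and every pair it covers satisfies (1.1). So it suffices to find $s_0$ for one fixed pair.

Take $k=2$ and $0\le j<N-2$. For now, regard $\alpha$ as a free parameter in a compact subset of $(0,\infty)$. By Lemma 3.2, this set can be chosen to contain all the values $\alpha_{m,n}(s)$. Let $x_t$ be the point with $X=(1,0,\dots,0)$ and $Y=(t,0,\dots,0)$, and put
$$\mathcal H_\alpha(t)=\operatorname{div}\frac{\nabla\Phi}{|\nabla\Phi|}(x_t).$$

**The limit $s\uparrow1$.** We claim that, with $c_N=|\mathbb S^{N-2}|/(N-1)$,
$$(1-s)H(1,\alpha)=c_N\mathcal H_\alpha(\alpha)+o(1), \tag{7.1}$$
$$(1-s)\frac{H(1,t)-H(1,\alpha)}{\alpha-t}=c_N\frac{\mathcal H_\alpha(t)-\mathcal H_\alpha(\alpha)}{\alpha-t}+o(1), \tag{7.2}$$
uniformly in $\alpha$ and in $0\le t<\alpha$.

Split $H=H_1+H_2$ by a smooth cutoff in $\rho$, so that $H_1$ involves only $\rho\le\rho_0$ and $H_2$ only $\rho\ge\rho_0/2$.

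The function $(\Phi(x_t+\rho\omega)-\Phi(x_t))/\rho$ is smooth in all variables up to $\rho=0$. There it equals $\nabla\Phi(x_t)\cdot\omega$, which has $0$ as a regular value on the sphere. By the implicit function theorem, $S(x_t,\rho)$ is smooth in $(\alpha,t,\rho)$ for $0\le\rho\le\rho_0$, provided $\rho_0$ is small. Moreover $S(x_t,0)=0$, and
$$\partial_\rho S(x_t,0)=\int_{\mathbb S^{N-1}\cap\nabla\Phi^\perp}\frac{D^2\Phi(\omega,\omega)}{|\nabla\Phi|}=c_N\mathcal H_\alpha(t).$$
Hence $(1-s)H_1\to c_N\mathcal H_\alpha$ uniformly, together with the $t$-derivative.

The term $H_2$ is bounded uniformly for $s\ge\frac12$. When $x_t$ is replaced by $x_\alpha$, its kernel changes by $O(\alpha-t)$ in $L^1$. The sign in its integrand changes only on $\{0<\Phi<A-t^2\}$, up to a null set. Since $n\ge2$, the slice of this set over a point of $\mathbb R^m$ of norm $R$ has measure at most $C(\alpha-t)R^{n-2-j}$. So this set contributes at most
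$$C(\alpha-t)\int_0^\infty R^{N-3-j}(1+R)^{-N}\,dR\le C'(\alpha-t).$$
This proves (7.1) and (7.2).

The number $\mathcal H_\alpha(\alpha)$ is a positive multiple of $(m-1)\alpha^2-(n-1)$. So (7.1) shows that
$$\alpha_{m,n}(s)\to\alpha_*:=\sqrt{(n-1)/(m-1)}\qquad\text{as }s\uparrow1.$$

**Sufficiency.** Let $\alpha=\alpha_*$ and $t^2=A(1-\tau)$, with $0\le\tau\le1$. At $r=1$ we have
$$\Phi_r=A(2+j\tau),\quad\Phi_t=-2t,\quad\Phi_{rr}=A\big(4j+2+j(j-1)\tau\big),\quad\Phi_{rt}=-2jt,\quad\Phi_{tt}=-2 .$$
Insert these values in
$$|\nabla\Phi|^3\mathcal H_\alpha=\Phi_{rr}\Phi_t^2-2\Phi_{rt}\Phi_r\Phi_t+\Phi_{tt}\Phi_r^2+|\nabla\Phi|^2\Big(\frac{m-1}r\Phi_r+\frac{n-1}t\Phi_t\Big).$$
The result is $|\nabla\Phi|^3\mathcal H_{\alpha_*}=A^2\tau\,\Pi(\tau)$, where
$$\Pi(\tau)=j(n-1)(2+j\tau)^2+4j(m-1)(1-\tau)-4(j+1)(j+2)+2j(j+2)\tau .$$
This expression does not decrease when $m$ increases, or when $(m,n)$ is replaced by $(m-1,n+1)$.

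* If $N\ge9$, take $j=3$. Comparison with $(7,2)$ gives $\Pi\ge4-6\tau+27\tau^2>0$.
* If $N=8$ and $n\ge3$, take $j=\frac32$. Comparison with $(5,3)$ gives $\Pi\ge1+\frac92\tau+\frac{27}4\tau^2>0$.

The difference quotient on the right of (7.2) extends continuously to $t=\alpha$. We have just shown that it is positive on $[0,\alpha_*]$ when $\alpha=\alpha_*$. It is therefore bounded below by a positive constant for $\alpha$ near $\alpha_*$. So $\Phi$ is a barrier for $s$ close to $1$. Condition (1.1) is symmetric in $m$ and $n$, so Lemma 2.1 applies.

**Necessity.** By [ADM, Theorem 3], an $L^1_{\rm loc}$ limit of minimizers of $\operatorname{Per}_{s_i}$, with $s_i\uparrow1$, is a local minimizer of the classical perimeter. If the cones $\mathcal C_{m,n}(s_i)$ are minimizing, it follows that $\{t<\alpha_*r\}$ minimizes perimeter. This is false for $N\le7$ by [S], and for $\{m,n\}=\{2,6\}$ by [Si]. ∎

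## 8. Proof of Theorem 3

In this section $n=1$, $m\ge2$, and $c,C$ denote absolute positive constants. By Lemma 3.2, $A\le1/m\le1/2$.

**Lemma 8.1.** *We have $c(1-s)\le mA\le C(1-s)$.*

*Proof.* Let $q=A|X|^2-Y^2$, and let $x$ be the boundary point with $X=(1,0,\dots,0)$ and $Y=\alpha$. As in [Pal], we pair opposite rays from $x$. The signs of $q(x\pm\rho\omega)$ cancel for $\rho<|\nabla q(x)\cdot\omega|/|q(\omega)|$. For larger $\rho$, both equal $\operatorname{sgn}q(\omega)$. So $H(x)=0$ is equivalent to
$$\mathbb E\big[q(Z)_+^s|U|^{-s}\big]=\mathbb E\big[q(Z)_-^s|U|^{-s}\big],\qquad U=\frac{\alpha Z_1-Z_N}{\sqrt{1+A}} . \tag{8.1}$$

Put $V=(Z_1+\alpha Z_N)/\sqrt{1+A}$, $W=Z_2^2+\dots+Z_m^2$ and $\overline W=W+4V^2$. The variables $U,V,W$ are independent, $U$ and $V$ are standard normal, and
$$q(Z)=AW-(1-A)U^2+2\alpha UV\le A\overline W-\tfrac14U^2 . \tag{8.2}$$

*The right side of (8.1) lies between $c$ and $C$.* The upper bound follows from $q(Z)_-\le|U|(|U|+2|V|)$. For the lower bound, note that $\mathbb E[A\overline W]\le\frac52$. So the event $\{A\overline W\le5,\ |U|\ge7\}$ has probability at least $c$. On it, $q(Z)\le-|U|$ by (8.2).

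*The left side of (8.1) is comparable to $(mA)^{(1+s)/2}/(1-s)$.* By (8.2), the integrand vanishes unless $|U|\le2(A\overline W)^{1/2}$. Integrating first in $U$ and then using Jensen's inequality bounds the left side by
$$\frac C{1-s}\,\mathbb E\big[(A\overline W)^{(1+s)/2}\big]\le\frac C{1-s}(mA)^{(1+s)/2}.$$
Conversely, $q(Z)\ge mA/8$ on the event $\{W\ge m/4,\ UV\ge0,\ U^2\le mA/8\}$. The Paley–Zygmund inequality gives $\mathbb P(W\ge m/4)\ge\frac1{12}$. Integration in $U$ now gives the matching lower bound.

Thus $mA$ is comparable to $(1-s)^{2/(1+s)}$, which lies between $e^{-1/e}(1-s)$ and $1-s$. ∎

In particular,
$$c\sqrt{m(1-s)}\le\alpha m\le C\sqrt{m(1-s)}. \tag{8.3}$$

**Minimality.** Suppose that $m(1-s)\ge C_0$, with $C_0$ large. Then $m\ge27$, and $\alpha(m-3)\ge8$ by (8.3). Since $\sqrt{1+4/A}-1\le2/\alpha$, case 1 of Proposition 6.1 applies to $(m,1)$. Case 2 applies to $(1,m)$. By Lemma 2.1, the cone is minimizing.

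**Non-minimality.** Suppose that $m(1-s)\le c_0\le1$, so that $s\ge\frac12$. Let $B$ be the unit ball of $\mathbb R^m$, let $D=\mathcal C\cap\{X\in B\}$, and write $Z=(Z',Z_N)$. Up to a positive factor depending only on $N$ and $s$,
$$L(D,E)=\int_0^\infty I_E(\rho)\,\rho^{-1-s}\,d\rho,\qquad I_E(\rho)=\int_D\mathbb P(x+\rho Z\in E)\,dx .$$

For $\zeta\in\mathbb R^m$ we have $|B\setminus(B-\zeta)|\le\int_{\partial B}(\zeta\cdot\omega)_+\,d\omega$. Therefore
$$I_{\mathcal C\setminus D}(\rho)\le2\alpha\,\mathbb E\,|B\setminus(B-\rho Z')|\le2\alpha|B|\min\{1,m\rho\}.$$

For $\rho\le\alpha/2$, consider the points with $\frac12<|X|<1$ and $\alpha|X|-\rho<Y<\alpha|X|$. They lie in $D$ and have measure at least $\rho|B|/2$. For such a point, $x+\rho Z\notin\mathcal C$ whenever $Z_N>3$ and $\alpha|Z'|\le2$. This event has probability at least $c$, because $mA\le1$. Hence
$$I_{\mathcal C^c}(\rho)\ge c\rho|B|\qquad(\rho\le\alpha/2).$$

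If $\mathcal C$ were minimizing, comparison with $\mathcal C\setminus D$ would give $L(D,\mathcal C^c)\le L(D,\mathcal C\setminus D)$. Integrating the two bounds, we would obtain
$$\frac{c\,\alpha^{1-s}}{1-s}\le\frac{2\alpha m^s}{s(1-s)} .$$
Since $s\ge\frac12$, this forces $\alpha m\ge c$. For $c_0$ small, that contradicts (8.3). ∎
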